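\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,times}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\de}{\partial}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\pf}{\noindent\emph{Proof}. }
\newcommand{\epf}{\nopagebreak\hfill$\Box$\par\smallskip}

\begin{document}
\title{$F$-manifolds and systems of hydrodynamic type:\\ two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two theorems of Lorenzoni, Pedroni and Raimondo on $F$-manifolds: every multiplication operator has zero Haantjes tensor, and the flows of the principal hierarchy commute. The first follows by factoring the Haantjes tensor through the Hertling-Manin expression. The second follows by exchanging two derivatives at one point, an argument that also covers non-flat connections.
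\end{abstract}

\section{Introduction}
Since the work of Dubrovin, Novikov and Tsarev \cite{dn89,ts91}, a system of hydrodynamic type
$$
u^i_t=V^i_j(u)\,u^j_x,\qquad i=1,\dots,n,
$$
has been studied through the geometry of the $(1,1)$-tensor field $V$ on the manifold $M$ with coordinates $u^1,\dots,u^n$. For the systems attached to a Frobenius manifold \cite{du93}, $V$ is the operator of multiplication by a vector field for a commutative associative product $X\circ Y=c(X,Y)$, where $c$ is a $(1,2)$-tensor field. Such a product defines an \emph{$F$-manifold} \cite{HM} when the Hertling-Manin condition
\beq\label{hm}
\Lie_{X\circ Y}\,c=X\circ\Lie_Y c+Y\circ\Lie_X c
\eeq
holds for all vector fields $X,Y$. Here
$$
(\Lie_X c)(Z,W)=[X,Z\circ W]-Z\circ[X,W]-W\circ[X,Z].
$$
Lorenzoni, Pedroni and Raimondo \cite{LPR} investigated the systems
$$
u_t=V_Xu_x,\qquad V_X:=X\circ{},
$$
in this generality, and obtained two theorems.

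1. On an $F$-manifold, the Haantjes tensor of every operator $V_X$ is zero.

2. Let $\nabla$ be a flat torsionless connection such that
\beq\label{scc}
(\nabla_Zc)(W,X)=(\nabla_Wc)(Z,X)\qquad\mbox{for all }X,Z,W.
\eeq
Then the flows of the associated principal hierarchy commute.

They also extended the second theorem to non-flat connections, for the flows of all vector fields $X$ satisfying
\beq\label{adm}
W\circ\nabla_ZX=Z\circ\nabla_WX\qquad\mbox{for all }Z,W.
\eeq

The purpose of this note is to give simpler proofs of these results, under the same hypotheses. We assume neither a unity nor semisimplicity, and the data may be smooth or holomorphic.

In Section 2 we prove the first theorem. The proof in \cite{LPR}, to which the recent paper \cite{AL26} still refers, derives a formula for the Nijenhuis tensor of $V_X$ and then cancels sixteen terms. We need neither step, because the operator that produces the Haantjes tensor from the Lie bracket has the Hertling-Manin operator as a factor. Viewing the Nijenhuis and Haantjes tensors as iterates of one operation on the bracket is a known device \cite{Bo,KS,TT}; our contribution is the factorization.

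In Section 3 we prove commutativity for an arbitrary torsionless connection satisfying \eqref{scc}, and in Section 4 we specialize to the principal hierarchy. The route of \cite{LPR} has four steps: Hertling's theorem \cite{hert} that \eqref{scc} implies \eqref{hm}; the classical criterion for two flows to commute; a reformulation of that criterion by means of $\Lie\,c$; and its verification. A later route uses a general criterion written in terms of the exterior covariant derivative, due to Lorenzoni, Perletti and van Gemst \cite[Lemma 3.3 and Proposition 3.4]{LPVG}; see also \cite{AL26}. Our proof uses no criterion and does not use \eqref{hm}. Its model is the familiar cross-differentiation of conservation laws, which is available for the principal hierarchy in flat coordinates (see \cite{du93,AL17} for the conservative form of the flows). We claim no novelty for that flat computation. Our observation is that it requires neither a flux nor flat coordinates, but only the vanishing of the Christoffel symbols at one point.

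Finally, Section 5 gives a brief derivation of the curvature condition of \cite{LPR} and of its equivalence with Tsarev's conditions. The proofs of the theorems do not depend on it.

\section{The Haantjes tensor}
The Nijenhuis and Haantjes tensors of a $(1,1)$-tensor field $V$ are
\begin{align*}
N_V(X,Y)&=[VX,VY]-V[X,VY]-V[VX,Y]+V^2[X,Y],\\
H_V(X,Y)&=N_V(VX,VY)-VN_V(X,VY)-VN_V(VX,Y)+V^2N_V(X,Y).
\end{align*}

\begin{thm}\label{thm:haantjes}
On an $F$-manifold, $H_{V_Z}=0$ for every vector field $Z$.
\end{thm}

\pf
For a map $F$ sending pairs of vector fields to vector fields, put
\begin{align*}
(\Delta_1F)(X,Y)&=F(Z\circ X,Y)-Z\circ F(X,Y),\\
(\delta_1F)(X,Y)&=F(Z\circ X,Y)-Z\circ F(X,Y)-X\circ F(Z,Y),
\end{align*}
and let $\Delta_2$, $\delta_2$ be the same operations on the second argument. Operators with different indices commute, since they substitute in different arguments and any two multiplications commute. By associativity, $\Delta_1$ annihilates the extra term $X\circ F(Z,Y)$, and likewise for the second argument. Thus
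\beq\label{key}
\Delta_i^2=\Delta_i\delta_i,\qquad i=1,2.
\eeq
Let $B(X,Y)=[X,Y]$. By definition, $N_{V_Z}=\Delta_1\Delta_2B$ and $H_{V_Z}=\Delta_1\Delta_2N_{V_Z}$. Also $(\delta_2B)(X,Y)=(\Lie_Xc)(Z,Y)$, so \eqref{hm} gives $\delta_1\delta_2B=0$. Therefore
$$
H_{V_Z}=\Delta_1^2\Delta_2^2B=\Delta_1\Delta_2\,\delta_1\delta_2B=0.
$$
\epf

\begin{rmk}
Identity \eqref{key} is the usual reason why a derivation is a differential operator of order one: if $\delta F=0$, then $\Delta^2F=0$. The proof applies it in both arguments at once. The formula $H_{V_Z}=\Delta_1\Delta_2\delta_1\delta_2B$ holds for every commutative associative product, and expresses the Haantjes tensor in terms of the failure of \eqref{hm}.
\end{rmk}

\section{Commutativity of the flows}
As usual, a flow $u_t=Vu_x$ is regarded as the derivation $\de_t$ of the functions of $u,u_x,u_{xx},\dots$ that commutes with the total derivative $\de_x$ and sends $u$ to $Vu_x$. Two flows commute if $\de_\tau\de_tu=\de_t\de_\tau u$ identically in $u,u_x,u_{xx}$. The commutator of two derivations is a derivation, so $[\de_\tau,\de_t]u$ transforms as a tangent vector under changes of coordinates on $M$. Its vanishing over a point $m\in M$ can therefore be tested in coordinates adapted to $m$.

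If $\nabla$ is torsionless, there are coordinates in which its Christoffel symbols vanish at $m$: given coordinates centred at $m$, replace $u^i$ by $u^i+\frac12\Gamma^i_{jk}(m)u^ju^k$.

\begin{thm}\label{thm:comm}
Let $\circ$ be a commutative associative product and let $\nabla$ be a torsionless connection, flat or not, satisfying \eqref{scc}. If $X$ and $Y$ are solutions of \eqref{adm}, then the flows
$$
u_t=X\circ u_x,\qquad u_\tau=Y\circ u_x
$$
commute.
\end{thm}

\pf
Put $V=V_X$. By the Leibniz rule, $(\nabla_ZV)W=(\nabla_Zc)(W,X)+W\circ\nabla_ZX$. Both terms are symmetric in $Z$ and $W$, by \eqref{scc} and \eqref{adm}. Hence
\beq\label{closed}
\nabla_kV^i_j=\nabla_jV^i_k.
\eeq
Fix $m\in M$ and take coordinates with $\Gamma^i_{jk}(m)=0$. Since $\de_\tau u_x=\de_xu_\tau$, we have
\beq\label{swap}
\de_\tau(V^i_ju^j_x)-\de_x(V^i_ju^j_\tau)=(\de_kV^i_j-\de_jV^i_k)\,u^k_\tau u^j_x,
\eeq
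and at $u=m$ the right-hand side is zero by \eqref{closed}. In other words,
$$
\de_\tau\de_tu=\de_x(X\circ Y\circ u_x)\qquad\mbox{at }u=m,
$$
for all values of $u_x$ and $u_{xx}$. Exchanging $X$ and $Y$ gives the same expression for $\de_t\de_\tau u$. Since $m$ is arbitrary, the flows commute.
\epf

\begin{rmk}
Equation \eqref{closed} is familiar from the Hamiltonian theory \cite{dn89,ts91}. It is noted in \cite{LPR} after the proof of commutativity, but is not used in that proof. Formula \eqref{swap} also yields the general criterion of \cite{LPVG}. Write $(d_\nabla V)(Z,W)=(\nabla_ZV)W-(\nabla_WV)Z$. For any two flows $u_t=Vu_x$ and $u_\tau=Uu_x$, we get, at $m$ and in the coordinates above,
$$
[\de_\tau,\de_t]u=\de_x\big((VU-UV)u_x\big)+(d_\nabla V)(Uu_x,u_x)-(d_\nabla U)(Vu_x,u_x).
$$
So the flows commute if and only if $VU=UV$ (look at the coefficient of $u_{xx}$) and $(d_\nabla V)(UZ,Z)=(d_\nabla U)(VZ,Z)$ for all $Z$.
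\end{rmk}

\section{The principal hierarchy}
We now turn to the structure introduced by Manin \cite{manin}.

\begin{defi}
An \emph{$F$-manifold with compatible flat connection} is a triple $(M,\circ,\nabla)$, where $\circ$ is commutative and associative, and $\nabla$ is flat, torsionless and satisfies \eqref{scc}.
\end{defi}

Choose a local frame $X_{(1,0)},\dots,X_{(n,0)}$ of flat vector fields and set $X_{(p,-1)}=0$. The \emph{principal hierarchy} \cite{du93,LPR} consists of the flows
$$
u_{t_{(p,\alpha)}}=X_{(p,\alpha)}\circ u_x,\qquad p=1,\dots,n,\quad\alpha\ge0,
$$
where
\beq\label{rec}
\nabla_ZX_{(p,\alpha)}=Z\circ X_{(p,\alpha-1)}\qquad\mbox{for all }Z.
\eeq

\begin{thm}\label{thm:ph}
On a ball in flat coordinates, the recursion \eqref{rec} can be solved at every step. For any choice of its solutions, the flows of the principal hierarchy commute.
\end{thm}

\pf
If $X_{(p,\alpha)}$ satisfies \eqref{rec}, then
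$$
W\circ\nabla_ZX_{(p,\alpha)}=W\circ Z\circ X_{(p,\alpha-1)}
$$
is symmetric in $Z$ and $W$. So $X_{(p,\alpha)}$ solves \eqref{adm}, and commutativity follows from Theorem \ref{thm:comm}. Moreover, for $V=V_{X_{(p,\alpha)}}$, equation \eqref{closed} says that the forms $V^i_j\,du^j$ are closed in flat coordinates. Their primitives are the components of $X_{(p,\alpha+1)}$.
\epf

\section{$F$-manifolds with compatible connection}
Let $\nabla$ be torsionless and satisfy \eqref{scc}, and let $R$ be its curvature. We use the exterior covariant derivative $d_\nabla$, as in \cite{AL11,LPVG}. If $C$ is the ${\rm End}(TM)$-valued $1$-form defined by $C(Z)=V_Z$, then \eqref{scc} and \eqref{adm} become, respectively,
$$
d_\nabla C=0,\qquad C\wedge\nabla X=0.
$$

\subsection{The curvature condition}
\begin{prop}
If $X$ solves \eqref{adm}, then for all $Y,Z,W$
\beq\label{curv}
Y\circ R(Z,W)X+Z\circ R(W,Y)X+W\circ R(Y,Z)X=0.
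\eeq
\end{prop}

\pf
We have $0=d_\nabla(C\wedge\nabla X)=-C\wedge RX$, which is \eqref{curv}.
\epf

In \cite{LPR}, the triple $(M,\circ,\nabla)$ is called an \emph{$F$-manifold with compatible connection} if \eqref{curv} holds for every vector field $X$, that is, if $C\wedge R=0$.

\subsection{Tsarev's conditions}
Suppose that there are canonical coordinates $r^1,\dots,r^n$, so that $C={\rm diag}(dr^1,\dots,dr^n)$. From here on all sums are written explicitly, and $a_{kl}=\Gamma^k_{kl}$ for $k\ne l$.

\begin{prop}
The field $X=\sum_kv^k\de_k$ solves \eqref{adm} if and only if
\beq\label{sym}
\de_lv^k=a_{kl}(v^l-v^k),\qquad k\ne l.
\eeq
The condition $C\wedge R=0$ holds if and only if, for pairwise distinct $k,l,m$,
\beq\label{tsarev}
\de_ma_{kl}=\de_la_{km},\qquad
\de_ma_{kl}=a_{kl}a_{lm}+a_{km}a_{ml}-a_{kl}a_{km}.
\eeq
\end{prop}

\pf
Let $\omega^k_l=\sum_m\Gamma^k_{ml}\,dr^m$ be the connection forms. The entries of $d_\nabla C=0$ read $(dr^k-dr^l)\wedge\omega^k_l=0$. Together with the symmetry of $\Gamma$, this gives
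$$
\omega^k_l=a_{kl}(dr^k-dr^l)\quad(k\ne l),\qquad
\omega^k_k=\Gamma^k_{kk}\,dr^k+\sum_{m\ne k}a_{km}\,dr^m.
$$
The $k$-th rows of $C\wedge\nabla X=0$ and $C\wedge R=0$ say that $(\nabla X)^k$ and the forms $R^k_l=d\omega^k_l+\sum_m\omega^k_m\wedge\omega^m_l$ vanish modulo $dr^k$. Modulo $dr^k$, substitution gives
\begin{align*}
(\nabla X)^k&\equiv\sum_{l\ne k}\big(\de_lv^k+a_{kl}(v^k-v^l)\big)\,dr^l,\\
R^k_k&\equiv d\Big(\sum_{l\ne k}a_{kl}\,dr^l\Big),\\
R^k_l&\equiv\sum_{m\ne k,l}\big(-\de_ma_{kl}-a_{kl}a_{km}+a_{kl}a_{lm}+a_{km}a_{ml}\big)\,dr^m\wedge dr^l\qquad(l\ne k).
\end{align*}
The first line gives \eqref{sym}, and the other two give \eqref{tsarev}.
\epf

\begin{rmk}
Equations \eqref{tsarev} are Tsarev's compatibility conditions for \eqref{sym}. When they hold, the local solutions of \eqref{sym} are parametrized by $n$ functions of one variable \cite{ts91}. By Theorem \ref{thm:comm}, all the corresponding flows $r^k_t=v^kr^k_x$ commute.
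\end{rmk}

\end{document}
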